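\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\dem}{\noindent{\sl Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\QM}{\mathbb Q}
\newcommand{\GC}{\mathcal G}
\newcommand{\LC}{\mathcal L}
\newcommand{\OC}{\mathcal O}
\newcommand{\TC}{\mathcal T}
\newcommand{\AC}{\mathcal A}
\newcommand{\XG}{\mathfrak X}
\newcommand{\GG}{\mathfrak G}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nrd}{Nrd}
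\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Cl}{Cl}

\title{On Solomon elements and the ray classes\\ of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Let $F/k$ be a Galois extension of totally real number fields with group $G$, and let $p$ be any prime. We define a Solomon element from the values at $s=1$ of $p$-adic Artin $L$-functions, modified at a non-empty set $T$ of places. We determine how $|G'|$ times this element acts on the Galois group of the maximal abelian $S$-ramified pro-$p$-extension of $F$; when $\#T\ge2$, it annihilates the whole group. Neither Leopoldt's conjecture nor $\mu=0$ is assumed. For abelian fields we obtain Solomon's conjecture at every unramified prime, $p=2$ included, in a stronger form.
\end{abstract}

\section{Introduction}

Through Stickelberger's theorem, the values at $s=0$ of Dirichlet $L$-functions give annihilators of the class groups of imaginary abelian fields. They give no information on real fields, for which Solomon \cite{So92} proposed a $p$-adic substitute. Let $F\ne\QM$ be an abelian field of conductor $f$ and Galois group $G$, and let $p\nmid f$ be a prime. Fix an embedding of $\overline\QM$ in $\overline\QM_p$, let $\OC$ be the closure of the ring of integers of $F$, and put
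$$\varepsilon_F=N_{\QM(\zeta_f)/F}(1-\zeta_f),\qquad
\sol_F=\frac1p\sum_{g\in G}\log_p(\varepsilon_F^g)\,g^{-1}\in\OC[G].$$
Solomon's conjecture (\cite{So92}, 4.1; we follow the formulation of \cite{BN05}, 5.1) is that $\sol_F$ annihilates $\Cl_F\otimes\OC$. Let us recall what is known.
\begin{itemize}
\item Belliard and Nguyen Quang Do (\cite{BN05}, theorem 5.4) proved it for $F$ real and $p$ odd and totally split, with an extra factor when $f$ is a prime power.
\item All \cite{Al13} proved it for $F$ real and $p$ odd, together with a variant for ramified $p$. In \cite{Al17} he annihilates the subgroup of a ray class group which fixes the maximal absolutely abelian subfield of the ray class field. Jaulent \cite{Ja20} treats logarithmic classes, again for odd $p$.
\item Annihilators of the torsion subgroup of the abelian $p$-ramified Galois group go back to Gras \cite{Gr79} and Oriat \cite{Or81}. For annihilators of Solomon's type see \cite{NN11}, \cite{BM14} and the discussion in \cite{Gr18}. The last paper includes $p=2$, at the cost of a factor $4$.
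\end{itemize}
These results rest on circular units or Gauss sums, and so are tied to abelian extensions of $\QM$.

Our purpose is to remove the restrictions on the prime, on the base field and on the Galois group. The starting point is that, for real $F$, the element $\frac12\sol_F$ is a unit times
$$\sum_\chi \tfrac12\lim_{s\to1}\Big(L_p(s,\chi)\prod_{\ell\mid f}\big(1-\chi(\ell)\langle\ell\rangle^{1-s}\big)\Big)e_\chi ,$$
the trivial character included (lemma \ref{compare}). This expression makes sense in general. Let $F/k$ be any Galois extension of totally real fields, with group $G$ and commutator subgroup $G'$, and let $p$ be any prime. Distribute the ramified places between two disjoint finite sets $S$ and $T\neq\emptyset$ of finite places, with $S$ containing the places above $p$. We obtain a central element $\theta\in\QM_p[G]$ (definition \ref{deftheta}). Let $\XG_F$ be the Galois group of the maximal abelian pro-$p$-extension of $F$ unramified outside $S$. Our main result (theorem \ref{main}) is the following.
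\begin{quote}\sl
The element $|G'|\theta$ lies in $\ZM_p[G]$. If $\#T\ge2$, it annihilates $\XG_F$, hence the $p$-part of every ray class group of $F$ with modulus supported above $S$. If $T=\{v\}$, it sends each $x\in\XG_F$ to an explicit multiple of the sum of the Frobenius elements above $v$, and this multiple is zero when $x$ fixes the cyclotomic $\ZM_p$-extension.
\end{quote}
The statement has the same shape as Deligne's theorem on the Brumer--Stark conjecture for function fields (\cite{Ta84}, chapter V). It implies Solomon's conjecture for all $p\nmid f$ and all abelian fields, real or complex. For real fields, $\frac12\sol_F$ is already an annihilator and lies in a Fitting ideal (theorem \ref{solomon}). Examples in \S\ref{sharp} show that the normalization of $\theta$, the factor $|G'|$ and the distinction between $\#T=1$ and $\#T\geq2$ cannot be improved in general.

The proof has three steps.

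\noindent $1)$ We embed the $S$-ramified Iwasawa module in a module $Z$ with a square presentation, akin to the $p$-adic $1$-motives of Greither and Popescu \cite{GP15}. For abelian $G$ we compute its determinant (theorem \ref{abelian}) from the theorem of Dasgupta, Kakde, Silliman and Wang \cite{DK23,DKSW,DKS}. This is our deep arithmetic input. The device of putting ramified places in $T$ also comes from \cite{DK23}.

\noindent $2)$ Brauer induction, carried out for all twists by linear characters at once, shows that $|G'|$ times the equivariant $p$-adic $L$-function annihilates $Z$ (proposition \ref{annZ}).

\noindent $3)$ Ordinary co-descent only reaches the subgroup of $\XG_F$ which fixes the cyclotomic $\ZM_p$-extension. A computation with a universal cocycle gives the action on all of $\XG_F$.

Several recent works are close to this one. Over a totally real base field, annihilation of the subgroup mentioned in $3)$ by $p$-adic $L$-values was studied in \cite{BB13} and \cite{BMC18}, for odd $p$ and under hypotheses on $\mu$-invariants. The abelian equivariant main conjecture is now a theorem of Johnston and Nickel \cite{JN20} for odd $p$, and of Kurihara for all $p$ (see \cite{DKS}, \S1.2); for $k=\QM$ and $p=2$ see \cite{Fl11}. Our theorem \ref{abelian} is a variant of it, which we prove in the form that we need. The multiplier $|G'|$ is due to Ellerbrock and Nickel \cite{EN22}. They showed that it generates the ideal of integers in the denominator ideal of $\ZM[G]$, and they used it to get annihilators from $L$-values at integers $\leq0$, for nilpotent $G$ and away from $2$. We do not treat the other elements of the denominator ideal. For ramified $p$, we do not compare $\theta$ with the elements of \cite{Al13}.

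\section{Notations and basic exact sequences}\label{prelim}

Throughout, $p$ is any prime, $k$ is a totally real field of degree $d$, and $F/k$ is a finite totally real Galois extension with group $G$. A pair $(S,T)$ of disjoint finite sets of finite places of $k$ is {\it admissible} if $S$ contains the set $S_p$ of places above $p$, $T$ is not empty, and $S\cup T$ contains the places ramified in $F/k$. We fix such a pair, and we keep the letters $S,T$ for the places above them in extensions of $k$. We use the following notations:
\begin{itemize}
\item[] $F_\infty=\bigcup F_n$ is the cyclotomic $\ZM_p$-extension of $F$; $\GC=\Gal(F_\infty/k)$, $\Ga=\Gal(F_\infty/F)$, $\La=\ZM_p[[\GC]]$ and $\La_0=\ZM_p[[\Ga]]$.
\item[] $\langle\cdot\rangle$ is the projection $\ZM_p^\times\to1+2p\ZM_p$, $\chi_{\rm cyc}$ is the cyclotomic character, and $\kappa=\langle\chi_{\rm cyc}\rangle$, a character of $\GC$.
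\item[] $M$ (resp. $M_\infty$) is the maximal abelian pro-$p$-extension of $F$ (resp. $F_\infty$) unramified outside $S$. Both are totally real.
\item[] $\XG_F=\Gal(M/F)$, $\XG_\infty=\Gal(M_\infty/F_\infty)$, and $\TC_F=\Gal(M/F_\infty)=(\XG_\infty)_\Ga$.
\item[] $I_v$, $\sigma_v$ and $Nv$ are an inertia group, an arithmetic Frobenius and the norm of a finite place $v$; $(\cdot)^\vee$ is the Pontryagin dual.
\end{itemize}
Since $\GC$ embeds in $G\times\Gal(k_\infty/k)$, the subgroup $\Ga$ is central and the commutator subgroup of $\GC$ maps isomorphically onto $G'$. The ring $\La$ is free of finite rank over $\La_0$. By Iwasawa's theorem \cite{Iw73}, $\XG_\infty$ is a finitely generated torsion $\La_0$-module. Leopoldt's conjecture for $F$ is equivalent to the finiteness of $\TC_F$, which is then the torsion subgroup of $\XG_F$.

\subsection{Solomon elements}

For a $\overline\QM_p$-valued character $\chi$ of $G$, afforded by $V_\chi$, let $L_{p,S}(s,\chi)$ be the $p$-adic Artin $L$-function (\cite{DR80}, \cite{Gre83}). It is meromorphic on $\ZM_p$ and takes the value $L_S(1-n,\chi)$ at $s=1-n$ when $n>0$ is divisible by $2(p-1)$. Put
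$$\LC_{S,T}(s,\chi)=2^{-d\chi(1)}L_{p,S}(s,\chi)\prod_{v\in T}\det\big(1-\langle Nv\rangle^{1-s}\sigma_v\mid V_\chi^{I_v}\big).$$
We usually drop $S,T$ from the notation. This function is multiplicative in $\chi$, invariant under inflation and induction, and equivariant for $\Gal(\overline\QM_p/\QM_p)$. It has no pole, as the proof of proposition \ref{annZ} will show.

\begin{defi}\label{deftheta}
The {\rm Solomon element} of $(F/k,S,T)$ is
$$\theta=\theta_F=\sum_{\chi}\LC_{S,T}(1,\chi)\,e_\chi\in\QM_p[G],$$
where $\chi$ runs over the irreducible characters of $G$ and $e_\chi=\frac{\chi(1)}{|G|}\sum_g\chi(g^{-1})g$.
\end{defi}

\subsection{Cohomology trivialized at $T$}\label{coh}

Let $\Omega$ be the maximal extension of $k$ unramified outside $S$, $T$ and the infinite places, and $\Pi=\Gal(\Omega/k)$. For each place $v$, let $\Pi_v$ be the absolute Galois group of $k_v$; the choice of a place above $v$ gives a map $\Pi_v\to\Pi$. For a discrete $p$-primary $\Pi$-module $A$, let $\widetilde H^i_T(k,A)$ be the cohomology of the complex
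$$\mathrm{Cone}\Big(C^\bullet(\Pi,A)\longrightarrow\bigoplus_{v\in T}C^\bullet(\Pi_v,A)\Big)[-1].$$
Suppose that all complex conjugations act trivially on $A$. For real $v$, the term $C^0(\Pi_v,A)=A$ is then a subcomplex of $C^\bullet(\Pi_v,A)$. We define $H^i_T(k,A)$ by adding $\bigoplus_{v\mid\infty}C^\bullet(\Pi_v,A)/A$ to the target of the arrow. Both theories are cohomological functors, commute with direct limits, and vanish in degree $0$ because $T\ne\emptyset$. They coincide for odd $p$. Writing $T^+$ for the union of $T$ and the real places, we have an exact sequence
\begin{equation}\label{long}
\begin{aligned}
0&\to H^0(\Pi,A)\to\bigoplus_{v\in T}H^0(\Pi_v,A)\to H^1_T(k,A)\to H^1(\Pi,A)\\
&\to\bigoplus_{v\in T^+}H^1(\Pi_v,A)\to H^2_T(k,A)\to H^2(\Pi,A)\to\bigoplus_{v\in T^+}H^2(\Pi_v,A).
\end{aligned}
\end{equation}

Fix $v_0\in T$. An element of $\widetilde H^1_T(k,A)$ has a unique representative $(c,(a_v)_{v\in T})$ with $a_{v_0}=0$, where $c\colon\Pi\to A$ is a cocycle and $c(g)=(g-1)a_v$ for $g\in\Pi_v$. It belongs to $H^1_T(k,A)$ when $c$ vanishes on the complex conjugations. Let $K\subset\Omega$ be Galois over $k$. Taking the $c(g)$ and $a_v$ as generators and these conditions as relations, we get compact $\ZM_p[[\Gal(K/k)]]$-modules $\widetilde Z_K$ and, for $K$ totally real, $Z_K$, such that
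$$\Hom_{\Gal(K/k)}(\widetilde Z_K,A)=\widetilde H^1_T(k,A),\qquad \Hom_{\Gal(K/k)}(Z_K,A)=H^1_T(k,A)$$
for all discrete $p$-primary $\Gal(K/k)$-modules $A$. We shall use two formal properties, which hold equally for $\widetilde Z_K$.
\begin{itemize}
\item[--] {\it Co-descent.} If $K_1\subset K$ is Galois over $k$, then $Z_{K_1}=(Z_K)_{\Gal(K/K_1)}$, since both modules represent the same functor.
\item[--] {\it Independence of the base field.} By Shapiro's lemma, applied globally and locally, $Z_K^\vee=H^1_T(K,\QM_p/\ZM_p)$ with its natural Galois action (a direct limit if $K/k$ is infinite). So $Z_K$ is unchanged when $k$ is replaced by a finite extension inside $K$.
\end{itemize}

Put $Z=Z_{S,T}=Z_{F_\infty}$ and $\widetilde Z=\widetilde Z_{F_\infty}$. The set $T_\infty$ of places of $F_\infty$ above $T$ is finite, and the local fields at these places have no unramified $p$-extension. Hence a character $\Gal(\Omega/F_\infty)\to\QM_p/\ZM_p$ is locally trivial above $T^+$ if and only if it factors through $\XG_\infty$. The dual of (\ref{long}) for $A=\La^\vee$ therefore gives
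\begin{equation}\label{Zseq}
0\to\XG_\infty\to Z\to\Delta_T\to0,\qquad \Delta_T=\ker\big(\deg\colon\ZM_p[T_\infty]\to\ZM_p\big).
\end{equation}
The first map is induced by the restriction to $\Gal(\Omega/F_\infty)$ of the universal cocycle $c\colon\Pi\to Z$. In particular $Z$ is finitely generated and torsion over $\La_0$, and $c$ factors through $\GG=\Gal(M_\infty/k)$.

\subsection{The module $Y$}\label{moduleY}

The following construction is classical in Iwasawa theory since \cite{Ng84}. Let $I(\GG)$ be the augmentation ideal of $\ZM_p[[\GG]]$. Put $Y=I(\GG)_{\XG_\infty}$, and let $\delta g\in Y$ be the class of $g-1$. Then $\delta$ is the universal cocycle from $\GG$ to a compact $\La$-module. The homology of $0\to I(\GG)\to\ZM_p[[\GG]]\to\ZM_p\to0$ under $\XG_\infty$ and under $\Gal(M_\infty/F)$ gives exact sequences of Galois modules
\begin{equation}\label{Yseq}
0\to\XG_\infty\xrightarrow{\ \delta\ }Y\xrightarrow{\ \partial\ }\La,\qquad
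0\to\XG_F\xrightarrow{\ \delta\ }Y_\Ga\longrightarrow\ZM_p[G],
\end{equation}
with $\partial(\delta g)=g-1$. The cocycle $c$ defines a $\La$-linear map $\pi\colon Y\to Z$ with $\pi(\delta g)=c(g)$.

\begin{lem}\label{inj}
The map $(\pi,\partial)\colon Y\to Z\oplus\La$ is injective. The map $\pi$ vanishes on the closed submodule $Y_0$ generated by the $\delta g$, for $g$ in the image of $\Pi_{v_0}$.
\end{lem}
\dem The kernel of $\partial$ is $\XG_\infty$, on which $\pi$ is injective by (\ref{Zseq}). The second assertion holds because $a_{v_0}=0$.\qed

\section{A square presentation}

\begin{prop}\label{square}\ \par
\begin{itemize}
\item[{\rm $(i)$}] There is an exact sequence $0\to\La^b\to\La^b\to Z\to0$. We write its first map as right multiplication by a matrix $h\in M_b(\La)$.
\item[{\rm $(ii)$}] $H^2_T(k,\La^\vee)=0$.
\end{itemize}
\end{prop}
\dem Let $A$ be a finite $\La$-module. The last arrow of (\ref{long}) is onto by Poitou--Tate duality (\cite{NSW}, 8.6.10), because $T^+$ omits the places above $p$. The Euler characteristic $|H^0||H^2|/|H^1|$ of $A$ is $1$ for $\Pi$, since $k$ is totally real and complex conjugations act trivially (\cite{NSW}, 8.7.4). It is $1$ for $\Pi_v$, $v\in T$, since $v\nmid p$ (\cite{NSW}, 7.3.1). For real $v$ we have $|H^1(\Pi_v,A)|=|H^2(\Pi_v,A)|$. Thus (\ref{long}) gives
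$$|H^2_T(k,A)|=|H^1_T(k,A)|=|\Hom_\La(Z,A)|.$$
Embed $A$ in an injective discrete $\La$-module $J$. The cokernel of $H^1_T(k,J)\to H^1_T(k,J/A)$ is $\Ext^1_\La(Z,A)$, whence a functorial injection
\begin{equation}\label{ext}
\Ext^1_\La(Z,A)\hookrightarrow H^2_T(k,A).
\end{equation}

The ring $\La$ is finite over $\La_0$, hence semiperfect, and $Z$ has a minimal projective presentation $P_1\to P_0\to Z\to0$. For simple $A$, minimality gives $\Hom_\La(P_0,A)=\Hom_\La(Z,A)$ and $\Hom_\La(P_1,A)=\Ext^1_\La(Z,A)$. By the above, the projective cover of $A$ occurs in $P_1$ at most as often as in $P_0$. So $P_1$ is isomorphic to a direct summand of $P_0$. As $Z$ is torsion, comparing $\La_0$-ranks shows that $P_1\simeq P_0$ and that $P_1\to P_0$ is injective. Adding a projective complement to both terms gives $(i)$.

By $(i)$, $|\Ext^1_\La(Z,A)|=|\Hom_\La(Z,A)|$ for finite $A$, so (\ref{ext}) is bijective. In the direct limit, $H^2_T(k,\La^\vee)=\Ext^1_\La(Z,\La^\vee)=0$.\qed

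\begin{cor}\label{seqs}
Suppose that $G$ is abelian. There is an exact sequence
\begin{equation}\label{real}
0\to(\La/2\La)^d\to\widetilde Z\to Z\to0 .
\end{equation}
For $v\nmid p$ and $a\in\ZM_p^\times$, let $J_v(a)$ be the quotient of $\La$ by the ideal generated by $\sigma_v-a$ and the $\tau-1$, $\tau\in I_v$. For $v\in S-S_p$ there is an exact sequence
\begin{equation}\label{move}
0\to J_v(Nv)\to Z_{S,T}\to Z_{S-\{v\},T\cup\{v\}}\to J_v(1)\to0 .
\end{equation}
\end{cor}
\dem Take $A=\La^\vee$. Comparing the cones and using \ref{square} $(ii)$, we get exact sequences
$$0\to H^1_T(k,A)\to\widetilde H^1_T(k,A)\to\bigoplus_{v\mid\infty}H^1(\Pi_v,A)\to0,$$
$$0\to H^0(\Pi_v,A)\to H^1_{T\cup\{v\}}(k,A)\to H^1_T(k,A)\to H^1(\Pi_v,A)\to0 .$$
For real $v$, the group $H^1(\Pi_v,A)=A[2]$ is dual to $\La/2\La$. For finite $v\nmid p$, the dual of $H^0(\Pi_v,A)$ is $\ZM_p[\GC/\GC_v]=J_v(1)$, where $\GC_v$ is the decomposition group. The dual of $H^1(\Pi_v,A)$ is induced from the Galois group of the maximal abelian pro-$p$-extension of $F_{\infty,w}$, for $w\mid v$. This extension is totally and tamely ramified, so its group is the module of co-invariants of $\ZM_p(1)$ under the absolute Galois group of $F_{\infty,w}$. The induced module is $J_v(Nv)$.\qed

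\section{The determinant in the abelian case}

\subsection{Selmer modules and Kummer theory}

Let $H$ be a CM field, abelian over $k$, with complex conjugation $j$. In this subsection we suppose that $S$ is the set of finite places ramified in $H/k$, and that $T$ contains two places of different residue characteristics. The group
$$H_T^\times=\{x\in H^\times:\ \ord_w(x-1)>0\ \text{for all $w$ above $T$}\}$$
is then torsion free, hence free. The {\it Selmer module} $\Sel(H)$ of \cite{BKS16} is the cokernel of
$$\prod_{w}\ZM\longrightarrow\Hom(H_T^\times,\ZM),\qquad (n_w)\mapsto\sum_w n_w\ord_w,$$
where $w$ runs over the finite places outside $S\cup T$. It carries the contragredient Galois action. By \cite{DR80} there is an element $\vartheta_H\in\ZM[\Gal(H/k)]$ such that, for all characters $\chi$,
$$\chi(\vartheta_H)=L_S(0,\chi)\prod_{v\in T}(1-\chi(v)Nv).$$

\begin{theo}[\cite{DKS}, theorem 1, based on \cite{DK23,DKSW}]\label{DK}
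The Fitting ideal of $\Sel(H)/(1+j)\Sel(H)$ over $\ZM[\Gal(H/k)]/(1+j)$ is generated by $\vartheta_H$.
\end{theo}
The prime $2$ is not inverted here. In \cite{DKS} the result is stated for the Ritter--Weiss module, which is the transpose of $\Sel(H)$. Transposition applies the involution $g\mapsto g^{-1}$ to the Fitting ideal; see \cite{BKS16}, \S2, and \cite{DKSW}, remarks 1.4 and 1.5.

\begin{lem}\label{kummer}
If $q$ is a power of $p$ and $\mu_q\subset H$, then $\widetilde Z_H/q\simeq\Sel(H)\otimes\mu_q$ as Galois modules.
\end{lem}
\dem By Kummer theory, $\widetilde H^1_T(H,\mu_q)$ is a group of classes of pairs $(x,(y_w)_{w\in T})$. Here $x\in H^\times$ has valuation divisible by $q$ outside $S\cup T$, the element $y_w\in H_w^\times$ satisfies $y_w^q=x$, and we work modulo the pairs $(y^q,(y))$ with $y\in H^\times$. By weak approximation we can make all the $y_w$ principal units. The principal units at $w\in T$ are uniquely $q$-divisible, so
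$$\widetilde H^1_T(H,\mu_q)=\ker\Big(H_T^\times/(H_T^\times)^q\xrightarrow{\ \ord\ }\bigoplus_{w\notin S\cup T}\ZM/q\Big).$$
Since $H_T^\times$ is free, the dual of the right hand side is $\Sel(H)/q$. Since $\mu_q\subset H$, the left hand side is $\Hom(\widetilde Z_H,\mu_q)$.\qed

\subsection{Computing the Fitting ideal of $Z$}

\begin{theo}\label{abelian}
Suppose that $G$ is abelian. For every admissible pair $(S,T)$, the ideal $\Fitt_\La(Z)=(\det h)$ has a generator $\Theta$ such that
$$(\psi\kappa^{1-s})(\Theta)=\LC_{S,T}(s,\psi)$$
for all characters $\psi$ of finite order of $\GC$ and all $s\in\ZM_p$.
\end{theo}
\dem {\it First step.} Suppose that $S$ consists of $S_p$ and the places ramified in $F$, and that $T$ contains two places of different residue characteristics. For large $m$, theorem \ref{DK} applies to $H_m=F(\mu_{p^m})$. Put $H_\infty=\bigcup H_m$ and $\vartheta=\varprojlim\vartheta_{H_m}$, and consider the ring homomorphism
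$$\tw\colon\ZM_p[[\Gal(H_\infty/k)]]\to\La,\qquad g\mapsto\chi_{\rm cyc}(g)^{-1}\,g|_{F_\infty}.$$
The construction of Deligne and Ribet \cite{DR80} says that $(\psi\kappa^{1-s})(\tw\vartheta)=2^d\LC(s,\psi)$.

Fix $n$ and take $m$ large, so that $F_n\subset H_m$. By co-descent and lemma \ref{kummer},
$$\widetilde Z_{F_n}/p^m\simeq\big(\Sel(H_m)\otimes\mu_{p^m}\big)_{\Gal(H_m/F_n)} .$$
The right hand side is the base change of $\Sel(H_m)$ along the map
$$\ZM[\Gal(H_m/k)]\to(\ZM/p^m)[\Gal(F_n/k)]$$
induced by $\tw$. This map sends $1+j$ to $0$. Fitting ideals commute with base change, so by \ref{DK} the ideals $\Fitt_\La(\widetilde Z)$ and $(\tw\vartheta)$ have the same image in $(\ZM/p^m)[\Gal(F_n/k)]$. Both are closed, hence they are equal. By (\ref{real}) and \ref{square} $(i)$, $\widetilde Z$ has a block triangular square presentation with determinant $2^d\det h$. Thus $\Theta=2^{-d}\tw\vartheta$ has the required properties.

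{\it Second step.} Consider two ways of passing from an admissible pair $(S_1,T_1)$ to another one $(S_2,T_2)$, and attach to each an element $r$ of the total ring of fractions of $\La$:
\begin{itemize}
\item[$(a)$] add to $T_1$ a place $v\notin S_1\cup T_1$; put $r=1-\sigma_v$;
\item[$(b)$] move a place $v\nmid p$ from $S_1$ to $T_1$; put $r=(1-e_v\sigma_v)/(1-e_v\sigma_v/Nv)$, where $e_v=|I_v|^{-1}\sum_{\tau\in I_v}\tau$.
\end{itemize}
Any two admissible pairs lead by such moves to a common pair $(S_p,T')$. In both cases $\LC_{S_2,T_2}(s,\psi)=(\psi\kappa^{1-s})(r)\,\LC_{S_1,T_1}(s,\psi)$ as meromorphic functions. It is therefore enough to prove that
\begin{equation}\label{ratio}
\Fitt_\La(Z_{S_2,T_2})=r\,\Fitt_\La(Z_{S_1,T_1}).
\end{equation}
Both Fitting ideals are generated by a non zero-divisor, so (\ref{ratio}) says that a certain fraction is a unit of $\La$. Let $\La_{(p)}$ be the localization of $\La$ at the prime ideal $p\La_0$ of $\La_0$. Since $\La$ is free over the factorial ring $\La_0$, we have $\La=\La[1/p]\cap\La_{(p)}$, and we may check (\ref{ratio}) over these two rings.

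The ring $\La[1/p]$ is a product of principal ideal domains, over which Fitting ideals of torsion modules are multiplicative in exact sequences. The Fitting ideal of $J_v(a)[1/p]$ is generated by $1-e_v\sigma_v/a$. In case $(b)$, (\ref{ratio}) follows from (\ref{move}). In case $(a)$ it follows from (\ref{Zseq}), since $\Delta_{T_2}/\Delta_{T_1}=J_v(1)$.

Over $\La_{(p)}$, all modules of finite type over $\ZM_p$ vanish. By (\ref{Zseq}) or (\ref{move}), the two modules $Z_{S_i,T_i}$ become isomorphic, and we must see that $r$ becomes a unit. For $a\in\ZM_p^\times$ and $e=|G|$, the element $a-\sigma_v$ divides $a^e-\sigma_v^e$. As $\sigma_v^e$ is a non trivial element of $\Ga$, this lies in $\La_0-p\La_0$. So $a-\sigma_v$ is a unit of $\La_{(p)}$, which settles case $(a)$. In case $(b)$,
$$r=1-\frac{(Nv-1)e_v\,\sigma_v}{Nv-\sigma_v},\qquad r^{-1}=1+\frac{(Nv-1)e_v\,\sigma_v}{Nv\,(1-\sigma_v)} .$$
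By local class field theory the $p$-part of $|I_v|$ divides $Nv-1$. Hence $(Nv-1)e_v\in\La$, and $r^{\pm1}\in\La_{(p)}$.\qed

\section{Clearing denominators}

We return to an arbitrary group $G$. Let $R$ be the ring of integers of a finite extension $E$ of $\QM_p$ containing the $|G|$-th roots of unity. For each character $\chi$ of $G$ choose a matrix representation $\rho_\chi$ over $R$. For a square matrix $x$ over $R[G]$, the reduced norm is $\Nrd(x)=\sum_\chi\det\rho_\chi(x)\,e_\chi$, the sum being over the irreducible characters. In this section $\psi$ always denotes a linear character of $G$.

\subsection{An algebraic lemma}

Let $\AC$ be the set of central elements $z=\sum z_\chi e_\chi$ of $E[G]$ with the following property: for each irreducible $\chi$ there is an $\alpha_\chi\in R[G/G']$ such that $z_{\chi\psi}=\psi(\alpha_\chi)$ for all $\psi$. Clearly $\AC$ is a ring. For $u=1$, part $(ii)$ below follows from \cite{EN22}, theorem 1. Allowing any $u\in\AC$ is what lets us do without a non abelian main conjecture.

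\begin{lem}\label{alg}\ \par
\begin{itemize}
\item[{\rm $(i)$}] $|G'|\AC\subset R[G]$.
\item[{\rm $(ii)$}] For $x\in M_b(R[G])$ and $u\in\AC$, the element $|G'|u\Nrd(x)$ lies in $R[G]$ and annihilates $R[G]^b/R[G]^bx$.
\end{itemize}
\end{lem}
\dem $(i)$ The coefficient of $g$ in $z\in\AC$ is $|G|^{-1}\sum_\chi\chi(1)\chi(g^{-1})z_\chi$. Group the irreducible characters into orbits under twisting. If $t$ is the number of $\psi$ with $\chi\psi=\chi$, the orbit of $\chi$ contributes
$$\frac1{|G'|}\cdot\frac{\chi(1)\chi(g^{-1})}{t}\cdot\frac1{(G:G')}\sum_\psi\psi(g^{-1})\psi(\alpha_\chi).$$
The last factor is a coefficient of $\alpha_\chi$, so it is enough to show that $t$ divides $\chi(1)\chi(g^{-1})$. Let $N$ be the common kernel of the $\psi$ which fix $\chi$. Then $(G:N)=t$ and $\chi$ vanishes outside $N$, so that $\langle\chi|_N,\chi|_N\rangle=t$. By Clifford's theorem, $\chi|_N=\nu(\eta_1+\dots+\eta_l)$ with distinct conjugate irreducible characters $\eta_i$. Hence $t=\nu^2l$. Now $\nu l$ divides $\chi(1)$, and $\nu$ divides every value of $\chi$.

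$(ii)$ Let $P(X)=\sum_\chi\det(\rho_\chi(x)-X)\,e_\chi$, and let $\iota\colon G\to R[G/G']^\times$ be the tautological character. The polynomial $\det((\rho_\chi\otimes\iota)(x)-X)$ has coefficients in $R[G/G']$, and $\psi$ maps it to $\det(\rho_{\chi\psi}(x)-X)$. Thus $P\in\AC[X]$. Write $P(X)=\Nrd(x)-Q(X)X$. By the Cayley--Hamilton theorem $P(x)=0$, so
$$|G'|u\Nrd(x)\cdot 1_b=\big(|G'|u\,Q(x)\big)\,x .$$
By $(i)$ the matrix $|G'|u\,Q(x)$ has entries in $R[G]$, and $(ii)$ follows.\qed

\subsection{Brauer induction in families}

\begin{prop}\label{annZ}
For every $n$, $|G'|\theta_{F_n}\in\ZM_p[\Gal(F_n/k)]$. The central element $\Xi=\varprojlim|G'|\theta_{F_n}$ of $\La$ annihilates $Z$.
\end{prop}
\dem For a character $\chi$ of $G$, put $D(s,\chi)=\det\big((\rho_\chi\otimes\kappa^{1-s})(h)\big)$. This is an analytic function of $s\in\ZM_p$, multiplicative in $\chi$. It has finitely many zeros, since $h$ divides a non zero scalar matrix over $\La_0$. Let $B=R[[\GC^{\rm ab}]]$. We claim that there is a unit $u_\chi\in B^\times$ such that
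\begin{equation}\label{family}
\LC(s,\chi\psi)=(\psi\kappa^{1-s})(u_\chi)\,D(s,\chi\psi)\quad\text{for all }\psi,
\end{equation}
as meromorphic functions of $s$. This will show in particular that $\LC(s,\chi)$ has no pole.

By multiplicativity and Brauer's theorem, we may suppose that $\chi$ is induced from a linear character $\lambda$ of a subgroup $U$. Let $k'=F^U$, $K=F^{U'}$ and $\mathcal U=\Gal(F_\infty/k')$, so that $\mathcal U^{\rm ab}=\Gal(K_\infty/k')$. Let $\iota\colon\GC\to B^\times$ be the tautological character. Let $W$ be the module of row vectors over $B$ on which $\GC$ acts on the right through $\rho_\chi\otimes\iota$. By \ref{square}, the $B$-module $W\otimes_\La Z$ has Fitting ideal generated by $\det((\rho_\chi\otimes\iota)(h))$. On the other hand $W$ is induced from the character $\lambda\iota$ of $\mathcal U$, so by co-descent
$$W\otimes_\La Z\simeq B\otimes_{\ZM_p[[\mathcal U]],\,\lambda\iota}Z\simeq B\otimes_{\ZM_p[[\mathcal U^{\rm ab}]],\,\lambda\iota}Z_{K_\infty}.$$
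(For this isomorphism we take for $\rho_\chi$ the induced matrix representation; the determinants do not depend on this choice.) Since $Z_{K_\infty}$ does not depend on the base field, theorem \ref{abelian} applies to $K/k'$. It shows that the same ideal is generated by $(\lambda\iota)(\Theta_{K/k'})$. The ring $B$ is a product of local rings, so
$$(\lambda\iota)(\Theta_{K/k'})=u_\chi\det\big((\rho_\chi\otimes\iota)(h)\big)\quad\text{with }u_\chi\in B^\times .$$
Apply $\psi\kappa^{1-s}$. The left hand side becomes $\LC(s,\lambda\psi|_U)$, formed over $k'$, which equals $\LC(s,\chi\psi)$ by invariance under induction. This proves (\ref{family}).

Let $u=\sum_\chi\mathbf 1(u_\chi)e_\chi$, where $\mathbf 1$ is the trivial character. Comparing (\ref{family}) for $(\chi,\psi)$ and for $(\chi\psi,\mathbf 1)$ gives $\kappa^{1-s}(u_{\chi\psi})=(\psi\kappa^{1-s})(u_\chi)$ for all but finitely many $s$. By continuity this holds at $s=1$, so $u\in\AC$. If $\bar h$ is the image of $h$ in $M_b(\ZM_p[G])$, then (\ref{family}) at $s=1$ reads $\theta_F=u\Nrd(\bar h)$. The cokernel of $\bar h$ is $Z_F$. By lemma \ref{alg}, $|G'|\theta_F$ lies in $R[G]\cap\QM_p[G]=\ZM_p[G]$ and annihilates $Z_F$.

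The same holds for each $F_n$, since the commutator subgroup of $\Gal(F_n/k)$ has order $|G'|$. The $\theta_{F_n}$ are compatible, by invariance under inflation, and $Z=\varprojlim Z_{F_n}$.\qed

\section{Applications}

\subsection{Annihilation of ray classes}

We write $\XG_F$ additively, and $\Fr_w\in\XG_F$ denotes the Frobenius of a finite place $w\notin S$ of $F$. Let $\varrho$ be the residue at $s=1$ of the $p$-adic zeta function $L_{p,S}(s,\mathbf 1)$ of $k$.

\begin{theo}\label{main}
Let $F/k$ be a Galois extension of totally real number fields with group $G$, let $p$ be any prime, and let $(S,T)$ be an admissible pair. Then $|G'|\theta\in\ZM_p[G]$, and:
\begin{itemize}
\item[{\rm $(i)$}] If $\#T\ge2$, then $|G'|\theta$ annihilates $\XG_F$.
\item[{\rm $(ii)$}] If $T=\{v\}$, then for all $x\in\XG_F$
$$|G'|\theta\cdot x=\frac{|G'|\,\varrho\,\log_p\kappa(x)}{2^d\,(G:I_v)}\ \sum_{w\mid v}\Fr_w ,$$
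and the coefficient on the right lies in $\ZM_p$.
\end{itemize}
\end{theo}
\dem Integrality is part of \ref{annZ}. Write $v=v_0$, and let $w_0\in T_\infty$ be the place above $v$ chosen in \S\ref{coh}, with decomposition group $\GC_v$. By \ref{annZ} and (\ref{Zseq}), $\Xi$ annihilates $\Delta_T$. Hence $\Xi w=\Xi w_0$ in $\ZM_p[T_\infty]$ for all $w\in T_\infty$. Since $\Xi$ is central, $\Xi w_0$ is $\GC$-invariant, so
\begin{equation}\label{divisor}
\Xi w_0=a\sum_{\tau\in\GC/\GC_v}\tau w_0\quad\text{for some }a\in\ZM_p .
\end{equation}
If $\#T\ge2$, taking $w$ above another place of $T$ shows that $a=0$.

The extension $M_\infty/F$ is unramified above $v$. Let $\phi\in\Gal(M_\infty/F)$ be the Frobenius at the chosen place; it lies in the image of $\Pi_v$. Its restriction to $F_\infty$ generates the open subgroup $\Ga\cap\GC_v$ of $\Ga$, of index $q$ say. Choose a generator $\gamma$ of $\Ga$ with $\gamma^q=\phi|_{F_\infty}$. Let $t\in\La$ be the sum of a system of representatives of $\GC/\Ga\GC_v=G/G_v$. The kernel of $\La\to\ZM_p[\GC/\GC_v]$ is $\partial Y_0$, so (\ref{divisor}) means that
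$$\Xi=a\,t\,(1+\gamma+\dots+\gamma^{q-1})+\partial y\quad\text{for some }y\in Y_0 .$$
Let $g\in\Gal(M_\infty/F)$ be any lift of $\gamma$. We claim that in $Y$
\begin{equation}\label{key}
\Xi\,\delta g=a\,t\,\delta\phi+(\gamma-1)y .
\end{equation}
Indeed $\partial$ maps both sides to $(\gamma-1)\Xi$, as $\gamma$ is central. The map $\pi$ kills the left hand side because $\Xi Z=0$, and the right hand side because it lies in $Y_0$. So (\ref{key}) follows from lemma \ref{inj}.

Project (\ref{key}) to $Y_\Ga$ and use (\ref{Yseq}). For every $x\in\XG_F$ which restricts to $\gamma$, we get
$$|G'|\theta\cdot x=a\sum_{w\mid v}\Fr_w .$$
These $x$ generate $\XG_F$ over $\ZM_p$. For arbitrary $x$, the same formula therefore holds with $a$ replaced by $a\log_p\kappa(x)/\log_p\kappa(\gamma)\in\ZM_p$. This proves $(i)$.

If $T=\{v\}$, taking degrees in (\ref{divisor}) gives
$$a\,q\,(G:G_v)=|G'|\,\LC(1,\mathbf 1)=|G'|\,2^{-d}\varrho\log_pNv .$$
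Moreover $q\log_p\kappa(\gamma)=\log_p\kappa(\phi)=(G_v:I_v)\log_pNv\neq0$. Dividing the first equality by the second gives $(ii)$.\qed

\begin{cor}\label{classes}
The element $|G'|\theta$ always annihilates $\TC_F$. It annihilates $\Cl_F\otimes\ZM_p$ if $\#T\ge2$, or if some place is totally ramified in $F_\infty/F$. If $\#T\geq2$, it annihilates the $p$-part of every ray class group of $F$ whose modulus is supported above $S$.
\end{cor}
\dem The character $\kappa$ is trivial on $\TC_F$. The class groups in question are quotients of $\XG_F$. If a place is totally ramified in $F_\infty/F$, then $\TC_F$ already maps onto $\Cl_F\otimes\ZM_p$.\qed

\subsection{A Fitting ideal}

For abelian $G$, let $\TC_F^*$ be the Pontryagin dual of $\TC_F$ with the action $(g\varphi)(x)=\varphi(gx)$. It has the same annihilator as $\TC_F$.

\begin{prop}\label{fitt}
If $G$ is abelian and $F$ satisfies Leopoldt's conjecture at $p$, then $\theta\in\Fitt_{\ZM_p[G]}(\TC_F^*)$.
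\end{prop}
\dem The module $\Hom_{\La_0}(\La,\ZM_p)$ is free of rank one over $\ZM_p[G]$. By \ref{square}, $\Ext^1_{\La_0}(Z,\ZM_p)$ is presented by the transpose of $\bar h$, and by \ref{abelian} its Fitting ideal is $(\theta)$. As $\Delta_T$ is $\ZM_p$-free, its projective dimension over $\La_0$ is at most $1$. So (\ref{Zseq}) shows that $\Ext^1_{\La_0}(Z,\ZM_p)$ maps onto $\Ext^1_{\La_0}(\XG_\infty,\ZM_p)$.

Since $(\XG_\infty)_\Ga$ is finite, $\XG_\infty$ is killed by an element of $\La_0$ with non zero augmentation. Hence $\Ext^i_{\La_0}(\XG_\infty,\QM_p)=0$ for all $i$, and
$$\Ext^1_{\La_0}(\XG_\infty,\ZM_p)\simeq\Hom_{\La_0}(\XG_\infty,\QM_p/\ZM_p)=\TC_F^* .$$
The Fitting ideal of a module is contained in that of any quotient.\qed

\subsection{Back to circular numbers}

Let $F\ne\QM$ be an abelian field of conductor $f$, real or complex, and let $p\nmid f$ be any prime. Let $F^+$ be its maximal real subfield and $G^+=\Gal(F^+/\QM)$. We take $k=\QM$, $S=\{p\}$, and for $T$ the set of prime divisors of $f$. Put
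$$\beta=\frac1{2p}\sum_{a\in(\ZM/f)^\times}\log_p(1-\zeta_f^a)\,\sigma_a^{-1}\big|_{F^+},$$
where $\zeta_m=e^{2i\pi/m}$ and $\sigma_a\zeta_f=\zeta_f^a$. If $F$ is real, then $\beta=\frac12\sol_F$.

\begin{lem}\label{compare}
We have $\beta\in\OC[G^+]^\times\,\theta_{F^+}$.
\end{lem}
\dem Let $\chi$ be a character of $G^+$, seen as a primitive Dirichlet character of conductor $f_\chi$, with inverse $\bar\chi$ and Gauss sum $\tau(\chi)$. Put
$$\tau_f(\bar\chi)=\tau(\bar\chi)\prod_{\ell\mid f,\ \ell\nmid f_\chi}\big(-\bar\chi(\ell)\big).$$
We first show that
\begin{equation}\label{values}
\chi(\beta)=\frac{\tau_f(\bar\chi)}{\chi(p)-p}\,\LC(1,\chi).
\end{equation}
For $\chi\ne\mathbf 1$, the norm relations between circular numbers and Leopoldt's formula (\cite{Wa97}, theorem 5.18) give
\begin{align*}
\chi(\beta)&=\frac1{2p}\prod_{\ell\mid f}(1-\bar\chi(\ell))\sum_{a\in(\ZM/f_\chi)^\times}\bar\chi(a)\log_p(1-\zeta_{f_\chi}^a)\\
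&=\frac{\tau(\bar\chi)}{\chi(p)-p}\prod_{\ell\mid f}(1-\bar\chi(\ell))\cdot\frac12L_p(1,\chi).
\end{align*}
This is (\ref{values}), since $1-\bar\chi(\ell)=-\bar\chi(\ell)(1-\chi(\ell))$ for $\ell\nmid f_\chi$. Now let $\chi=\mathbf 1$. The $p$-adic zeta function of $\QM$ has a simple pole with residue $1-1/p$. If $f$ is not a prime power, both sides of (\ref{values}) vanish. If $f$ is a power of $\ell$, then $\tau_f(\mathbf 1)=-1$ and both sides equal $\frac1{2p}\log_p\ell$.

As $\sigma_p-p$ is a unit, it remains to find a unit of $\OC[G^+]$ with character values $\tau_f(\bar\chi)$. We use a sum of roots of unity in the manner of Leopoldt. Let $\xi=\sum_m\frac mf\zeta_m$, where $m$ runs over the divisors of $f$ which have the same prime factors as $f$, and put
$$\mathfrak g=\sum_{a\in(\ZM/f)^\times}\sigma_a(\xi)\,\sigma_a^{-1}\big|_{F^+}.$$
The coefficients of $\mathfrak g$ are conjugates of the trace of $\xi$ to $F^+$, so $\mathfrak g\in\OC[G^+]$. The contribution of $m$ to $\chi(\mathfrak g)$ is zero if $f_\chi\nmid m$. Otherwise it is the imprimitive Gauss sum
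$$\sum_{a\in(\ZM/m)^\times}\bar\chi(a)\zeta_m^a=\mu(m/f_\chi)\,\bar\chi(m/f_\chi)\,\tau(\bar\chi).$$
This vanishes unless $m/f_\chi$ is the product of the primes dividing $f$ but not $f_\chi$. Hence $\chi(\mathfrak g)=\tau_f(\bar\chi)$. These values are $p$-adic units because $p\nmid f$, so $\mathfrak g$ is a unit.\qed

\begin{theo}\label{solomon}
Let $F\neq\QM$ be an abelian field of conductor $f$ and let $p\nmid f$ be a prime, possibly $2$.
\begin{itemize}
\item[{\rm $(i)$}] Solomon's conjecture holds: $\sol_F$ annihilates $\Cl_F\otimes\OC$.
\item[{\rm $(ii)$}] If $F$ is real, $\frac12\sol_F$ belongs to $\Fitt_{\OC[G]}(\TC_F^*\otimes\OC)$. In particular it annihilates $\TC_F\otimes\OC$ and $\Cl_F\otimes\OC$.
\item[{\rm $(iii)$}] If $F$ is real and $f$ is not a prime power, $\frac12\sol_F$ annihilates $\XG_F\otimes_{\ZM_p}\OC$.
\end{itemize}
\end{theo}
\dem Abelian fields satisfy Leopoldt's conjecture, and the places above $p$ are totally ramified in $F^+_\infty/F^+$. So $(ii)$ and $(iii)$ follow from \ref{compare}, \ref{fitt}, \ref{classes} and \ref{main}.

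It remains to prove $(i)$ for complex $F$. By \ref{compare} and \ref{classes}, $\beta$ lies in $\OC[G^+]$ and annihilates $\Cl_{F^+}\otimes\OC$. Since $\log_p(1-\zeta_f^{-a})=\log_p(1-\zeta_f^a)$, we have $\sol_F=(1+j)\widetilde\beta$, where $j$ is complex conjugation and $\widetilde\beta\in\OC[G]$ is any lift of $\beta$. Thus $\sol_F$ acts on $\Cl_F\otimes\OC$ as the norm to $F^+$, followed by $\beta$, followed by extension of ideals. This composite is zero.\qed

\begin{itemize}
\item[] {\it Remark:} The last argument applies to every subfield of $F$. So for real $F$, the whole ideal $\mathrm{Sol}_1(F)$ of \cite{BN05}, definition 5.5, annihilates $\TC_F\otimes\OC$ and $\Cl_F\otimes\OC$.
\end{itemize}

\section{Sharpness}\label{sharp}

We end with three examples which show the limits of theorem \ref{main}.

\medskip\noindent{\it The power of $2$.} Take $p=2$, $k=\QM$, $S=\{2\}$, $T=\{3\}$, and for $F$ any layer of the cyclotomic $\ZM_2$-extension of $\QM$. The augmentation of $\theta$ is $\frac14\log_p3$, a $2$-adic unit. So $\theta$ is a unit of the local ring $\ZM_2[G]$. By invariance under induction, the Solomon element of $F/F$ is the product of the character values of $\theta$, again a unit. Hence no further factor $2$ can be removed from definition \ref{deftheta}, for base fields of arbitrarily large degree.

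\medskip\noindent{\it The case $\#T=1$.} Take $p=2$, $k=\QM$, $F=\QM(\sqrt{10})$, $S=\{2\}$ and $T=\{5\}$. The augmentation of $\theta$ is $\frac14\log_p5$, so $\theta$ is a unit, whereas $F$ has class number $2$. Thus for $\#T=1$ the element $\theta$ need not even annihilate the class group.

\medskip\noindent{\it The factor $|G'|$.} Take $p=3$ and $K=\QM(\sqrt5)$, with quadratic character $\eta$ and fundamental unit $\varepsilon=(1+\sqrt5)/2$. The class number of $K$ is $1$ and $-\varepsilon^4=1-3\varepsilon^2$. So $-\varepsilon^4$ generates the $\eta$-part of the principal units of $K$ at $3$, and $L_3(1,\eta)$ is a unit by Leopoldt's formula.

Fix $n\ge1$ and an odd prime $\ell$ with $\ell\equiv-1\pmod{3^n}$ and $\ell\equiv2\pmod5$. By class field theory, the $\eta$-part of the Galois group of the maximal abelian pro-$3$-extension of $K$ unramified outside $3\ell$ is $\ZM_3/(\ell+1)$. Hence $K$ lies in a totally real field $F$, unramified outside $\{3,5,\ell\}$, whose Galois group $G$ over $\QM$ is dihedral of order $2\cdot3^n$.

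Take $S=\{3\}$ and $T=\{2,5,\ell\}$. As $2$ is inert in $K$, its Frobenius is a reflection, which has the eigenvalue $1$ in every irreducible representation other than $\eta$. The functions $\LC_{S,\{5,\ell\}}(s,\chi)$ have no pole, so $\LC_{S,T}(1,\chi)=0$ for $\chi\ne\eta$. Therefore
$$\theta=2L_3(1,\eta)\,e_\eta ,$$
and the exact denominator of $\theta$ is $3^n=|G'|$.

\end{document}
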